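\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{Thm}[defn]{Theorem}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{Cor}[defn]{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Exceptional augmentations and Lagrangian disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an algebraic characterisation of the Legendrian links in the standard $3$-sphere which bound regular Lagrangian disks. Once the link is placed on a page of a Lefschetz fibration, each augmentation becomes an object of the Fukaya--Seidel category. The link bounds such disks if and only if, for some page, one of these objects is a sum of members of a full exceptional collection. The proof shows that every full exceptional collection, whether or not it is a mutation of the thimbles, gives a positive factorisation of the monodromy. When the monodromy is a product of two positive multitwists, we deduce a converse to Seidel's isomorphism: a link on the page bounds disjoint Lagrangian disks if and only if it has an augmentation with the linearised contact homology of those disks. We do not prove this converse for arbitrary links.
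\end{abstract}

\section{Introduction}

Let $\Lambda$ be a Legendrian link with $n$ components in $\mathcal{J}^1(\mathbb{R})\subset S^3$. An exact Lagrangian filling $L\subset B^4$ with vanishing Maslov class induces an augmentation $\varepsilon$ of the Chekanov algebra of $\Lambda$, and Seidel's isomorphism gives
$$LCH^{\varepsilon}_k(\Lambda)\simeq H^{1-k}(L)$$
(see \cite{EHK,DR}). Bourgeois and Chantraine \cite{BC} organised augmentations into a category whose morphism spaces, the bilinearised groups, play the role of Floer complexes between fillings. They also asked how much of this category comes from actual fillings. Throughout, coefficients are in $\K=\mathbb{Z}_2$, and augmentations are $\mathbb{Z}$-graded for some Maslov potential.

Every augmentation of a knot comes from an immersed filling \cite{PR}. For embedded fillings, Seidel's isomorphism is not a sufficient condition in positive genus \cite{Etgu,GR}, which answers \cite[Question 8.9]{EHK}. Here we study the case of disks. Call $\varepsilon$ \textit{disk-like} if $LCH^\varepsilon_*(\Lambda)$ is $\K^n$, concentrated in degree $1$. Our aim is to build embedded disks from such algebraic data.

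A \textit{page for $\Lambda$} is a fibre $\Sigma\subset S^3$ of an exact Lefschetz fibration on $B^4$, whose core graph contains a Legendrian isotopic copy of $\Lambda$. Every link has one. An augmentation $\varepsilon$ then determines an object $F_\varepsilon$ of the derived Fukaya--Seidel category $\F$ of the fibration (Proposition \ref{prop:object}). We call $\varepsilon$ \textit{completable} on $\Sigma$ if $F_\varepsilon$ is a direct sum of distinct members of a full exceptional collection in $\F$. This condition involves only the triangulated category $\F$ and the object $F_\varepsilon$.

We call $\Lambda$ \textit{regularly slice} if, up to Legendrian isotopy, it bounds the cocores of $n$ critical handles of a Weinstein structure on $B^4$. These are the regular disks of \cite{EGL}, and they include decomposable disks \cite{CET}. The first result holds for all links.

\begin{Thm}\label{thm:main}
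A Legendrian link is regularly slice if and only if it has an augmentation which is completable on some page.
\end{Thm}

The difficulty is that a full exceptional collection is not known to be a mutation of a basis of thimbles. Transitivity of the braid group action fails in other triangulated categories \cite{CHS,No}. We avoid this question by constructing a second Lefschetz fibration from the collection.

\begin{Thm}\label{thm:fact}
Consider an exact Lefschetz fibration over the disk whose fibre is a surface $\Sigma$ with a line field, and whose vanishing cycles $V_1,\ldots,V_m$ are graded. Let $(E_1,\ldots,E_m)$ be any full exceptional collection in $\F$. Then the boundary of each $E_i$ is a homologically non-trivial simple closed curve $C_i\subset\Sigma$, and
$$\tau_{C_1}\cdots\tau_{C_m}=\tau_{V_1}\cdots\tau_{V_m}$$
in the mapping class group of $\Sigma$ relative to its boundary.
\end{Thm}

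Say that a page is \textit{hereditary} if $\F$ is the perfect derived category of the path algebra of a finite graded quiver without oriented cycles, with zero differential. This holds if the vanishing cycles form two successive families of pairwise disjoint curves, so that the monodromy is a product of two positive multitwists. On hereditary pages Seidel's isomorphism is the only obstruction.

\begin{Thm}\label{thm:her}
Suppose that $\Lambda$ has a hereditary page. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ has a disk-like augmentation;
\item $\Lambda$ bounds $n$ disjoint embedded Lagrangian disks in $B^4$;
\item $\Lambda$ is regularly slice.
\end{enumerate}
Moreover, for every disk-like $\varepsilon$, the object $F_\varepsilon$ is a sum of shifts of $n$ thimbles from one distinguished basis.
\end{Thm}

In particular, bilinearised homology detects when disks can be chosen disjoint (Corollary \ref{cor:disjoint}). For Hopf bands plumbed along a tree, we also classify the curves on the page which bound Lagrangian disks (Corollary \ref{cor:tree}).

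These results fall short of a converse to Seidel's isomorphism for all links. For a general link one can use pages with three multitwists, and there we do not know whether disk-like augmentations become completable. Section \ref{sec:persp} states the remaining algebraic question.

Several ideas come from earlier work. Chang, Haiden and Schroll \cite{CHS} match exceptional collections with Hurwitz systems one complex dimension lower. Hacking and Keating \cite{HK} relate exceptional collections on rational surfaces to Lefschetz fibrations of genus one. The recognition of spherical objects as simple curves, using \cite{HKK}, follows Auroux and Smith \cite{AS}. The ``only if'' part of Theorem \ref{thm:main} is a translation of \cite{AO,Pl}; compare \cite{BRW}. The hereditary case rests on the theorem of Crawley-Boevey and Ringel \cite{CB,Ri}.

Section \ref{sec:alg} proves Theorem \ref{thm:fact} and treats hereditary categories. Section \ref{sec:geo} passes from augmentations to disks, and Section \ref{sec:ex} contains examples.

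\tableofcontents

\section{Algebraic setup}\label{sec:alg}

We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. An object $E$ is \textit{exceptional} if $\Hom^*(E,E)=\K$. An \textit{exceptional collection} is a sequence of such objects with $\Hom^*(E_j,E_i)=0$ for $j>i$. It is \textit{full} if it generates the triangulated category. The twist of $Y$ by $X$ is
$$T_XY=\Cone\big(\Hom^*(X,Y)\otimes X\rightarrow Y\big).$$

\subsection{The categories of a Lefschetz fibration}

\paragraph{The fibre.}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and a line field. Put two stops on each boundary component, and let $\W$ be the derived partially wrapped Fukaya category. Its total morphism spaces are finite dimensional. Arcs end on the complement of the stops in $\partial\Sigma$, and isotopies keep their ends there. We write $i(\cdot,\cdot)$ for geometric intersection number. We use three known facts.

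\begin{itemize}
\item[(S1)] Isomorphism classes of indecomposable objects of $\W$ correspond bijectively to homotopy classes of non-trivial graded arcs, and of primitive graded closed curves with an indecomposable local system \cite[Theorem 4.3]{HKK}.
\item[(S2)] Morphisms are computed from intersections in minimal position \cite{OPS}. If $X$ is a closed curve $C$ with local system $U$ and $\alpha$ is an arc, then $\Hom^*(\alpha,X)$ is a sum of $i(\alpha,C)$ shifted copies of $U$. For non-homotopic closed curves of rank one, $\dim\Hom^*(C,C')=i(C,C')$. If $C$ has rank one and $s$ self-intersections in minimal position, then $\dim\Hom^*(C,C)=2+2s$.
\item[(S3)] If $C$ is a homologically non-trivial graded simple closed curve and $\alpha$ is an embedded arc, then $T_C\alpha\simeq\tau_C(\alpha)$. This is Seidel's exact triangle \cite[Section 17]{Se1}; see \cite{GPS1} for the partially wrapped setting.
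\end{itemize}
Over $\mathbb{Z}_2$, local systems of rank one are trivial.

\paragraph{The total space.}
Take a fibration as in Theorem \ref{thm:fact}. Its category $\F$ is the derived wrapped Fukaya category of the total space, stopped at a fibre in the boundary. We use its standard structure (see \cite[Section 18]{Se1}, \cite{Se2,GPS1,Sy}, and \cite{KL} for the formulation with sheaves).

\begin{itemize}
\item[(L1)] The thimbles $(\Delta_1,\ldots,\Delta_m)$ of a distinguished basis form a full exceptional collection. Hurwitz moves act by mutations, up to shifts.
\item[(L2)] There is an exact boundary functor $\partial:\F\rightarrow\W$ taking a thimble to its vanishing cycle. Let $e$ be an edge of the core of $\Sigma$, with dual arc $\alpha_e$ and linking disk $D_e\in\F$. Then $\Hom^*(D_e,X)\simeq\Hom^*(\alpha_e,\partial X)$.
\item[(L3)] For $X,Y\in\F$ there is a long exact sequence containing
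\begin{equation}\label{eq:les}
\Hom^{2-k}(Y,X)^\vee\rightarrow\Hom^k(X,Y)\xrightarrow{\partial}\Hom^k(\partial X,\partial Y)\rightarrow\Hom^{1-k}(Y,X)^\vee .
\end{equation}
\end{itemize}

Two consequences will be used repeatedly. By \eqref{eq:les},
\begin{equation}\label{eq:ff}
\Hom^*(Y,X)=0\quad\Longrightarrow\quad\partial:\Hom^*(X,Y)\xrightarrow{\ \sim\ }\Hom^*(\partial X,\partial Y).
\end{equation}
Also, every indecomposable summand of $\partial X$ is a closed curve with a local system. Indeed, $\partial X$ is built from the $V_i$, so it is orthogonal to the small arcs around the stops. A non-trivial arc is not orthogonal to all of these, as one sees at either of its ends.

\subsection{Exceptional collections and factorisations}

\begin{Prop}\label{prop:curve}
If $E\in\F$ is exceptional, then $\partial E$ is a homologically non-trivial graded simple closed curve.
\end{Prop}

\begin{proof}
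By \eqref{eq:les}, $\Hom^k(\partial E,\partial E)$ is $\K$ for $k=0,1$ and vanishes otherwise. Thus $\partial E$ is indecomposable, so it is a primitive closed curve $C$ with a local system $U$. Some arc meets $C$ essentially. By (S2), the endomorphisms of $U$ therefore inject into $\Hom^0(\partial E,\partial E)=\K$. A matrix of size at least two has a commutant of dimension at least two, so $U$ has rank one. Then $2+2s=2$, and $C$ is simple.

If $C$ were null-homologous, it would be the entire boundary of a subsurface of some genus $g$. By the Poincar\'e--Hopf formula its winding number would be a non-zero multiple of $1-2g$. But a graded curve has winding number zero.
\end{proof}

The next statement is a form of the factorisation of spherical twists (see \cite[Section 5]{Se1} and \cite{HS}). We need it only on objects, where the proof is short.

\begin{Prop}\label{prop:twist}
For $Y\in\W$, the isomorphism class of $T_{\partial E_1}\cdots T_{\partial E_m}Y$ does not depend on the full exceptional collection $(E_1,\ldots,E_m)$.
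\end{Prop}

\begin{proof}
Let $\F_j$ be the subcategory generated by $E_j,\ldots,E_m$, and let $\F_{m+1}=0$. Since $\F_j$ has a full exceptional collection, cohomological functors of finite type on it are representable \cite{BK}. Hence there are $R_j\in\F_j$ and $u_j:\partial R_j\rightarrow Y$ such that
\begin{equation}\label{eq:adj}
\Hom^*(G,R_j)\xrightarrow{\ \sim\ }\Hom^*(\partial G,Y),\qquad f\mapsto u_j\circ\partial f,
\end{equation}
for all $G\in\F_j$. Set $\Theta_j=\Cone(u_j)$. Then $\Theta_{m+1}=Y$, and $\Theta_1$ does not depend on the collection. It suffices to prove that $\Theta_j\simeq T_{\partial E_j}\Theta_{j+1}$.

By \eqref{eq:adj} there is a map $r:R_{j+1}\rightarrow R_j$ with $u_j\circ\partial r=u_{j+1}$. Its cone $N$ satisfies $\Hom^*(G,N)=0$ for all $G\in\F_{j+1}$. Hence $N\simeq\Hom^*(E_j,N)\otimes E_j$. The octahedral axiom gives a triangle
$$\partial N\xrightarrow{v}\Theta_{j+1}\rightarrow\Theta_j,$$
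where $(\mathrm{id},u_j,v)$ is a morphism from the triangle $\partial R_{j+1}\rightarrow\partial R_j\rightarrow\partial N$ to the triangle $\partial R_{j+1}\rightarrow Y\rightarrow\Theta_{j+1}$. This induces a morphism of long exact sequences with components
\begin{align*}
\Hom^*(E_j,R_{j+1})&\rightarrow\Hom^*(\partial E_j,\partial R_{j+1}),\\
\Hom^*(E_j,R_j)&\rightarrow\Hom^*(\partial E_j,Y),\\
\Hom^*(E_j,N)&\rightarrow\Hom^*(\partial E_j,\Theta_{j+1}).
\end{align*}
The first is an isomorphism by \eqref{eq:ff}, because $\Hom^*(R_{j+1},E_j)=0$. The second is an isomorphism by \eqref{eq:adj}. By the five lemma so is the third, which is $f\mapsto v\circ\partial f$. This identifies $v$ with the evaluation map defining $T_{\partial E_j}\Theta_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Proposition \ref{prop:curve} gives the curves $C_i$. Apply Proposition \ref{prop:twist} to the given collection and to the thimbles. By (S3) and (S1), the mapping class
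$$\psi=(\tau_{V_1}\cdots\tau_{V_m})^{-1}\tau_{C_1}\cdots\tau_{C_m}$$
preserves the class of every embedded arc.

Choose a base point in each boundary interval between stops. If an arc joins two different intervals, $\psi$ also preserves its orientation, since $\psi$ fixes the boundary. Such embedded arcs generate the fundamental groupoid on these base points, because each boundary component contains two intervals. So $\psi$ acts trivially on this groupoid. The action of the mapping class group on it is faithful, as there is a base point on every boundary component. Thus $\psi=1$.
\end{proof}

\subsection{Hereditary categories}

Let $Q$ be a quiver with $m$ vertices and no oriented cycles. A sequence of finite dimensional $\K Q$-modules is called exceptional if it is an exceptional collection in the derived category, and complete if it has length $m$. The following is proved in \cite{CB}, and over arbitrary fields in \cite{Ri}:
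\begin{itemize}
\item every exceptional sequence extends to a complete one;
\item two complete sequences which agree in all positions but one are equal;
\item mutations act transitively on complete sequences.
\end{itemize}
We need a graded version.

\begin{Prop}\label{prop:her}
Suppose that $\F$ is the perfect derived category of a graded path algebra $\K Q$ with zero differential. Then every exceptional collection in $\F$ is, up to shifts, part of a distinguished basis of thimbles.
\end{Prop}

\begin{proof}
For $X\in\F$, the graded module $HX$ has a graded projective resolution of length one. So $X$ is determined by $HX$, and there are exact sequences
$$0\rightarrow\Ext^1(HX,HY)[-1]\rightarrow\Hom^*(X,Y)\rightarrow\Hom(HX,HY)\rightarrow0.$$
Here the outer terms are computed for the underlying ungraded modules, and carry the induced gradings. It follows that $H$ takes exceptional collections to exceptional sequences of ungraded modules. Full collections have length $\operatorname{rk}K_0(\F)=m$, so they go to complete sequences.

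Mutating a full collection and then applying $H$ gives a complete sequence. It agrees with the mutation of the module sequence in all positions but possibly one, and hence in all positions. Thus $H$ commutes with mutations.

Given an exceptional collection $(F_1,\ldots,F_n)$, complete the sequence $(HF_j)$. By transitivity and (L1), the result underlies a distinguished basis of thimbles. So $HF_j$ is isomorphic, as an ungraded module, to $H\Delta$ for a thimble $\Delta$ of that basis. The graded space $\Hom(HF_j,H\Delta)$ has dimension one, so the isomorphism is homogeneous. Therefore $F_j$ is a shift of $\Delta$.
\end{proof}

\begin{Prop}\label{prop:two}
Suppose that a fibration on $B^4$ has vanishing cycles $A_1,\ldots,A_r,B_1,\ldots,B_s$, in this order. If the $A_i$ are pairwise disjoint and the $B_j$ are pairwise disjoint, then the page is hereditary.
\end{Prop}

\begin{proof}
Since $B^4$ is contractible, the vanishing cycles form a basis of $H_1(\Sigma)$. In particular no two are isotopic. By \eqref{eq:ff} and (S2), thimbles in the same family are orthogonal. In a strictly unital minimal model of the endomorphism algebra of the thimbles, the remaining morphisms go from the first family to the second, so no two are composable. This model is the graded path algebra of a bipartite quiver.
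\end{proof}

\section{Geometric interpretation}\label{sec:geo}

\subsection{Augmentations as objects}

Let $\Sigma$ be a page for $\Lambda=\Lambda_1\sqcup\cdots\sqcup\Lambda_n$, with core graph $G\supset\Lambda$. The grading of $B^4$ induces a line field on $\Sigma$ for which the vanishing cycles are graded. We write $\mathit{Aug}_+(\Lambda)$ for the unital version \cite{NRSSZ} of the category of \cite{BC}. It satisfies $H^k\Hom_+(\varepsilon,\varepsilon)\simeq LCH^\varepsilon_{1-k}(\Lambda)$.

\begin{Prop}\label{prop:object}
Each augmentation $\varepsilon$ determines an object $F_\varepsilon\in\F$ such that, for suitable gradings of the $\Lambda_j$,
$$\Hom^k(F_\varepsilon,F_\varepsilon)\simeq LCH^\varepsilon_{1-k}(\Lambda),\qquad\partial F_\varepsilon\simeq\Lambda_1\oplus\cdots\oplus\Lambda_n.$$
Conversely, every object with such a boundary is isomorphic to some $F_\varepsilon$.
\end{Prop}

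\begin{proof}
We combine three known equivalences.
\begin{itemize}
\item By \cite{NRSSZ}, $\mathit{Aug}_+(\Lambda)$ is the category of compactly supported sheaves on $\mathbb{R}^2$ with microsupport at infinity in $\Lambda$ and microlocal rank one.
\item By \cite{GPS2}, compactly supported sheaves with this microsupport and finite dimensional stalks are the proper modules over the wrapped category of $B^4$ stopped at $\Lambda$. Microstalks are the values on linking disks.
\item By stop removal \cite{GPS1}, this wrapped category is the quotient of $\F$ by the disks $D_e$ with $e\not\subset\Lambda$.
\end{itemize}
Pulling back modules along a quotient is fully faithful, with image the modules which vanish on the objects killed. By (L1), proper modules over $\F$ are representable. So augmentations correspond to objects $F\in\F$ with
\begin{equation}\label{eq:rank}
\dim\Hom^*(D_e,F)=\begin{cases}1&\text{if }e\subset\Lambda,\\0&\text{otherwise,}\end{cases}
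\end{equation}
and the correspondence preserves graded endomorphism spaces. The Maslov potential records the degrees in \eqref{eq:rank}.

It remains to express \eqref{eq:rank} in terms of $\partial F$. If $\partial F\simeq\bigoplus\Lambda_j$, then \eqref{eq:rank} follows from (L2) and (S2). Conversely, assume \eqref{eq:rank}. The summands of $\partial F$ are closed curves with local systems, and they can be made disjoint from all the arcs $\alpha_e$ with $e\not\subset\Lambda$. Cutting $\Sigma$ along those arcs leaves disks and annular neighbourhoods of the $\Lambda_j$. So every summand is a local system on some $\Lambda_j$. The first line of \eqref{eq:rank} says that the total rank on each $\Lambda_j$ is one.
\end{proof}

\begin{Prop}\label{prop:split}
If $\varepsilon$ is disk-like, then $F_\varepsilon$ is a sum of $n$ pairwise orthogonal exceptional objects.
\end{Prop}

\begin{proof}
The endomorphisms of $F_\varepsilon$ are concentrated in degree $0$. So both outer terms of \eqref{eq:les} vanish for $k=0$, and $\partial$ gives an isomorphism of algebras
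$$\Hom^*(F_\varepsilon,F_\varepsilon)\simeq\Hom^0\Big(\bigoplus\Lambda_j,\bigoplus\Lambda_j\Big).$$
The $\Lambda_j$ are disjoint cycles of a spine, so no two are isotopic. The right hand side is therefore a product of $n$ copies of $\K$. Its idempotents split $F_\varepsilon$ as claimed.
\end{proof}

\subsection{Construction of the disks}

We use the following standard facts from contact topology.
\begin{itemize}
\item[(C1)] An open book determines its contact manifold, together with the Legendrian realisation of any non-isolating multicurve on a page. Attaching Weinstein handles along this multicurve composes the monodromy with the corresponding positive twists (see \cite{Etn}).
\item[(C2)] After Legendrian surgery on a link, the belt spheres are Legendrian isotopic to a Reeb push-off of the link \cite{DG}.
\item[(C3)] A Weinstein filling of the standard $S^3$ is deformation equivalent to $B^4$ (Gromov and Eliashberg, see \cite[Chapter 16]{CE}). The group of coorientation preserving contactomorphisms of $S^3$ is connected \cite{El}.
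\item[(C4)] A Legendrian link in the boundary of a four-dimensional Weinstein $1$-handlebody lies, up to isotopy, as a non-isolating multicurve on a page of a Lefschetz fibration on that handlebody \cite{AO,Pl}.
\end{itemize}
A non-isolating multicurve extends to a spine of the page. By Legendrian realisation, it may then be assumed to lie in the core.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\varepsilon$ is completable on $\Sigma$, and let $\phi$ be the monodromy. By Proposition \ref{prop:curve}, each exceptional summand of $F_\varepsilon$ has indecomposable boundary. By Proposition \ref{prop:object} and the Krull--Schmidt property, there are exactly $n$ summands $F_1,\ldots,F_n$, with $\partial F_j\simeq\Lambda_j$ after relabelling.

Mutate the other members of the collection to the right past the $F_j$. This gives a full exceptional collection $(F_1,\ldots,F_n,E_{n+1},\ldots,E_m)$. By Theorem \ref{thm:fact},
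\begin{equation}\label{eq:fact}
\phi=\tau_{\Lambda_1}\cdots\tau_{\Lambda_n}\,\tau_{C_{n+1}}\cdots\tau_{C_m},
\end{equation}
where all curves are homologically non-trivial.

Let $X_0$ be the Weinstein domain with fibre $\Sigma$ and vanishing cycles $C_{n+1},\ldots,C_m$. Attach $n$ handles to $X_0$ along the multicurve $\Lambda$ on a page, and call the result $X$. By (C1) and \eqref{eq:fact}, $\partial X$ is supported by $(\Sigma,\phi)$, so it is the standard $S^3$. By (C2), the belt spheres of these $n$ handles form a copy of $\Lambda$ on a nearby page. By (C1) this is the original Legendrian link. Finally, (C3) identifies $X$ with $B^4$ without changing the Legendrian isotopy class of the link. Thus $\Lambda$ is regularly slice.

Conversely, let $\Lambda$ be regularly slice. Present $B^4$ as a $1$-handlebody with $2$-handles attached along a link $K\cup K'$, so that $\Lambda$ consists of the belt spheres of the handles along $K$. Put $K\cup K'$ on a page by (C4). Adding its components to the vanishing cycles gives a Lefschetz fibration on $B^4$. By (C2), $\Lambda$ is the copy of $K$ on a page, which is therefore a page for $\Lambda$. The sum of the thimbles of the components of $K$ has boundary $\bigoplus\Lambda_j$. By Proposition \ref{prop:object} it is some $F_\varepsilon$, and $\varepsilon$ is completable by (L1).
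\end{proof}

The proof replaces the original fibration by another one. It does not show that the resulting disks induce the given $\varepsilon$. On a hereditary page the disks are thimbles of the original fibration, and they represent $F_\varepsilon$.

\begin{proof}[Proof of Theorem \ref{thm:her}]
Cocores are disjoint Lagrangian disks, so (3) implies (2). Disks are exact and have vanishing Maslov class, so (2) implies (1) by Seidel's isomorphism.

Let $\varepsilon$ be disk-like. By Proposition \ref{prop:split}, the summands of $F_\varepsilon$ form an exceptional collection. By Proposition \ref{prop:her}, they are shifts of thimbles from one distinguished basis. This proves the last assertion and shows that $\varepsilon$ is completable. Theorem \ref{thm:main} gives (3).
\end{proof}

\paragraph{Bilinearised homology and disjoint disks.}
Suppose that each $\Lambda_j$ bounds a Lagrangian disk, inducing an augmentation $\varepsilon_j$. The disks may intersect. As in \cite{BC}, the Reeb chords from $\Lambda_i$ to $\Lambda_j$ span a complex, bilinearised by $\varepsilon_i$ and $\varepsilon_j$.

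\begin{Cor}\label{cor:disjoint}
If $\Lambda$ has a hereditary page and these complexes are acyclic for all $i\neq j$, then the $\Lambda_j$ bound pairwise disjoint Lagrangian disks.
\end{Cor}

\begin{proof}
Extend the $\varepsilon_j$ by zero on mixed chords to an augmentation of $\Lambda$. Its linearised complex is the direct sum of the complexes of all ordered pairs $(i,j)$. The pairs with $i\neq j$ contribute no homology, and each pair $(j,j)$ contributes $\K$ in degree $1$. So the augmentation is disk-like, and Theorem \ref{thm:her} applies.
\end{proof}

\section{Perspectives}\label{sec:persp}

Every Legendrian link has as a page the fibre of some positive torus link $T(p,q)$ \cite{AO,Pl}. Its monodromy is a product of three positive multitwists. By \cite{FU},
$$\F\simeq D^b(\K A_{p-1}\otimes\K A_{q-1}),$$
the derived category of representations of a commutative grid. Propositions \ref{prop:object} and \ref{prop:split} turn a disk-like augmentation into an exceptional collection in this category.

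Theorem \ref{thm:main} therefore reduces the converse to Seidel's isomorphism for disks to the following question: does this collection extend to a full one, after passing to a larger page if necessary? A positive answer would make the three conditions of Theorem \ref{thm:her} equivalent for all Legendrian links. We have not been able to answer it. The commutativity relations give these algebras global dimension two, and the argument of Proposition \ref{prop:her} no longer applies.

\section{Examples}\label{sec:ex}

\paragraph{Arborescent plumbings.}
Plumb positive Hopf bands along a tree $\Gamma$, with the cores ordered according to a bipartite colouring. By Proposition \ref{prop:two} the page $\Sigma_\Gamma$ is hereditary. Since $\Gamma$ is a tree, we can shift the thimbles so that all arrows have degree $0$. Then $\F\simeq D^b(\K Q)$, where $Q$ is a bipartite orientation of $\Gamma$. Exceptional $\K Q$-modules are determined by their dimension vectors, which are called real Schur roots.

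\begin{Cor}\label{cor:tree}
Let $\Lambda$ be the Legendrian realisation of a homologically non-trivial simple closed curve on $\Sigma_\Gamma$. Then $\Lambda$ bounds a Lagrangian disk if and only if $tb(\Lambda)=-1$ and $\Lambda$ has an augmentation. The isotopy classes of unoriented curves with this property are in bijection with the real Schur roots of $Q$.
\end{Cor}

\begin{proof}
The two conditions are necessary. Suppose that they hold, and let $\varepsilon$ be an augmentation. Every indecomposable object $X$ of $\F$ is a shifted module, so $\Hom^2(X,X)=0$. By \eqref{eq:les}, $\partial$ is then injective on $\Hom^0(X,X)$. In particular $\partial X\neq0$.

Since $\partial F_\varepsilon=\Lambda$ is indecomposable, so is $F_\varepsilon$, and $\Hom^0(F_\varepsilon,F_\varepsilon)=\K$. Its endomorphisms lie in degrees $0$ and $1$. By Proposition \ref{prop:object} their Euler characteristic is $-tb(\Lambda)=1$. So $\varepsilon$ is disk-like, and Theorem \ref{thm:her} gives a disk.

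It follows that every curve which bounds a disk is the boundary of an exceptional object. Conversely, every exceptional object is a shifted thimble by Proposition \ref{prop:her}, so its boundary bounds a disk. The vanishing cycles form a basis of $H_1(\Sigma_\Gamma)$, so the curve determines the class of the object in $K_0(\F)$ up to sign. It therefore determines the root.
\end{proof}

\paragraph{Stabilisations of the trefoil.}
We show that hereditary pages with only three vanishing cycles already carry infinitely many Lagrangian slice knot types. View the fibre of the trefoil as $\mathbb{R}^2/\mathbb{Z}^2$ minus a small disk around the origin, with vanishing cycles $A=\{y=\frac12\}$ and $B=\{x=\frac12\}$. Let $q=4j+1$ with $j\geq1$. Stabilise along the segment from $(0,0)$ to $(2,q)$, and let $C$ be the new vanishing cycle.

This page is hereditary. Indeed, $\Delta_A$ and $\Delta_B$ generate $D^b(\K A_2)$, which has three indecomposables $P_1,P_2,P_3$ up to shift. With indices modulo $3$, the space $\Hom^*(P_k,P_l)$ has dimension one for $l=k,k+1$, and vanishes for $l=k-1$. The curves $\partial P_k$ are $A$, $B$ and a curve of slope $\pm1$. On this subcategory, $\Hom^*(-,\Delta_C)$ is represented by a sum of shifts of the $P_k$, with multiplicities $m_k$. By \eqref{eq:ff},
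$$m_k+m_{k+1}=i(\partial P_k,C).$$
These three numbers are $q$, $2$ and $q\pm2$. One is the sum of the other two, so some multiplicity vanishes, say $m_3$. The endomorphism algebra of $(P_1,P_2,\Delta_C)$ is then the graded path algebra with one arrow $1\rightarrow2$, with $m_1$ arrows $1\rightarrow3$ and with $m_2$ arrows $2\rightarrow3$.

Now set $\Lambda_q=\tau_A(C)$ and $B'=\tau_C^{-1}(B)$. Then
$$\tau_A\tau_B\tau_C=\tau_{\Lambda_q}\tau_A\tau_{B'}.$$
So $\Lambda_q$ bounds a disk whose exterior $X_0$ has vanishing cycles $A$ and $B'$.

The group $\pi_1(\Sigma)$ is free on letters $a,b,c$. They record crossings of $\{x=0\}$, of $\{y=0\}$ and of the new band, so $A=a$ and $B=b$. Set $a=1$ and $d=b^{q-1}c$. The curve $C$ meets $B$ at heights $\frac14$ and $\frac34$, with the same sign. Based at these two points it reads $b^{-j}db^{j}$ and $b^{-3j}db^{3j}$. Hence, for some $\eta=\pm1$,
$$B'=(b^{-j}d^{\eta}b^{j})(b^{-3j}d^{\eta}b^{3j})\,b.$$
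This word is conjugate to $u^2b^q$, where $u=d^\eta b^{-2j}$. Thus
$$\pi_1(X_0)=\langle u,b\mid u^2b^q\rangle,$$
which is the group of the torus knot $T(2,q)$.

Since $X_0$ has no handles of index greater than two, the knot group of $\Lambda_q$ surjects onto this group. So $(t^q+1)/(t+1)$ divides the Alexander polynomial of $\Lambda_q$. The $\Lambda_q$ are therefore knotted, and they represent infinitely many knot types.

\end{document}
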